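# Best and Worst Pre-Treatments of the Bethe Lattice for Random Sequential Adsorption of Dimers and Monomers

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study competitive deposition of dimers and monomers on a Bethe lattice whose blocked sites are arbitrarily correlated. The coverage is bounded on both sides in terms of the blocked fraction and the mean number, $d$, of unblocked neighbors of an unblocked site. The lower bound is sharp for all rates and times. The upper bound is sharp at all times for each integer $d\ge2$, provided the dimer rate does not exceed the monomer rate. The optimal patterns are then exactly those whose voids are themselves Bethe lattices of coordination number $d$.

Surface patterning offers a means of controlling irreversible deposition, and its effects are commonly modeled by random sequential adsorption, RSA, reviewed in [1,2]. Cadilhe and Privman [3] calculated the coverage by a dimer–monomer mixture on the Bethe lattice for two pre-treatments: independent blocking of sites, and patterns that leave only one- and two-site voids. Here we consider all statistically homogeneous pre-treatments at once, and ask which of them give the largest and the smallest coverage.

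Dimer RSA on the untreated lattice was solved in [4], with rigorous treatments in [5,6]. Later work addressed random trees generated by branching processes [7,8], and correlated defects on the line [9] and, numerically, on the square lattice [10]. Closest to our question is Sudbury's comparison of regular trees with branching-process trees [11], whose branches are independent. Other known bounds concern particles with nearest-neighbor exclusion [5,8], or compare the jammed dimer deposit with the densest packing [12,13]. To our knowledge, sharp coverage bounds for the present problem, with no assumption on the correlations, have not been obtained before.

Consider the infinite Bethe lattice of coordination number $z\ge2$. A pre-treatment is a random set of blocked sites, independent of the later deposition, whose distribution is invariant under the lattice symmetries. The other sites are called open. Let $\rho<1$ be the blocked fraction, and $d_v$ the number of open neighbors of an open site $v$. Angular brackets denote the average over patterns, given that $v$ is open, and $d=\langle d_v\rangle$. Counting the bonds between open and blocked sites gives

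$$(1-\rho)(z-d)\le z\rho. \tag{1}$$

Below, sums and products over $w$ run over the open neighbors of $v$. Since a symmetry exchanges the ends of any bond, every bounded quantity $X_{vw}$ defined from the pattern by a symmetric rule satisfies

$$\Big\langle\sum_w X_{vw}\Big\rangle=\Big\langle\sum_w X_{wv}\Big\rangle. \tag{2}$$

This is the simplest case of the mass-transport principle [14].

Dimers arrive at rate $D$ per bond and monomers at rate $M$ per site. They stick if the sites they need are open and empty. As in [3], time is measured in units of $1/(M+D)$, the rates become $\alpha=D/(M+D)$ and $\beta=1-\alpha$, and the coverage $\theta(t)$ includes the blocked sites. A site can be influenced only along paths whose bonds receive their first dimers in decreasing order of time. Such a path of $k$ bonds exists with probability at most $z^k/k!$, so the process is well defined.

We first adapt the standard branch recursion [5,6,8] to a fixed pattern. Keep only $v$ and the branch through $w$, and suppress monomer arrivals at $v$. Let $\varphi_{wv}$ be the probability that $v$ is still empty in this system. In the full system the branches evolve independently until $v$ is covered, so $v$ is empty with probability $e^{-\beta t}\prod_w\varphi_{wv}$.

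Only the first dimer arriving on $vw$ can stick. Its arrival time has density $\alpha e^{-\alpha t}$, and $w$ has escaped monomers until then with probability $e^{-\beta t}$. In terms of $u=\alpha(1-e^{-t})$, therefore,

$$\varphi_{wv}(u)=1-\int_0^u\prod_{y\ne v}\varphi_{yw}(s)\,ds, \tag{3}$$

where $y$ runs over the other open neighbors of $w$. The $k$th iterate of (3), started from $\varphi=1$, is within $[(z-1)u]^k/k!$ of any solution with values in $[0,1]$. The solution is thus unique and independent of $\alpha$, and

$$\theta(t)=1-(1-\rho)e^{-\beta t}Q(u),\qquad Q=\langle Q_v\rangle,\qquad Q_v=\prod_w\varphi_{wv}. \tag{4}$$

If every open site has exactly $d$ open neighbors, then $\varphi'=-\varphi^{d-1}$, and $Q$ equals

$$q_d(u)=[1+(d-2)u]^{-d/(d-2)},\qquad q_2(u)=e^{-2u}. \tag{5}$$

We use (5) for noninteger $d$ as well. The two solutions of [3] correspond to $Q=q_z((1-\rho)u)$ and $Q=1-du$.

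Our main result is that every pre-treatment satisfies

$$Q(u)\le 1-\frac dz\,[1-q_z(u)]\qquad(0\le u\le1), \tag{6}$$

$$Q(u)\ge q_d(u)\qquad(d\ge2,\ \ 0\le u\le\tfrac12). \tag{7}$$

For $u>0$, equality holds in (7) if and only if every open site has exactly $d$ open neighbors. Since $u\le\alpha$, the bound (7) applies at all times when $D\le M$. Without restrictions on $d$ or the rates, we also have

$$Q(u)\ge\max\Big\{1-du,\ \frac{1-u}{1+(d-1)u}\Big\}\qquad(0\le u<1). \tag{8}$$

Through (4), the inequality (6) bounds the coverage from below, while (7) and (8) bound it from above.

Let us begin with (6). Since $Q$ does not depend on $\alpha$, we may consider dimers alone. We run the process on the untreated and the pre-treated lattices with the same arrivals, a device familiar from the analysis of greedy matchings [15]. Call a dimer *lost* if it lies on two open sites and sticks only in the untreated run. Call it *gained* if it sticks only in the pre-treated run. Call a site *early* if both runs have covered it, and the pre-treated run did so strictly sooner.

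A lost dimer has at least one early end, because it was rejected in the pre-treated run. Every early site belongs to a gained dimer. A gained dimer has at most one early end, because it was rejected in the untreated run. Hence the density of lost dimers is at most that of early sites, which is at most that of gained dimers.

The pre-treated run therefore has at least as high a density of dimers as the untreated run has on pairs of open sites. In the untreated run each bond carries a dimer with probability $(1-q_z)/z$, independently of the pattern. Thus $1-Q\ge d(1-q_z)/z$, which is (6).

For the remaining bounds we rewrite (3) in terms of site variables. Primes denote derivatives with respect to the argument $s<1$. Set $c_{vw}=\varphi_{vw}\varphi_{wv}$. Since $\varphi_{wv}'=-Q_w/\varphi_{vw}$, we obtain the closed rate equations

$$Q_v'=-\sum_wE_{vw},\qquad E_{vw}=\frac{Q_vQ_w}{c_{vw}},\qquad c_{vw}=1-\int_0^s(Q_v+Q_w). \tag{9}$$

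By (3), $1-s\le\varphi_{wv}\le1$, and consequently

$$(1-s)^2\le c_{vw}\le1,\qquad \frac{Q_w}{c_{vw}}\le\frac1{1-s},\qquad E_{vw}\le1. \tag{10}$$

Away from $s=1$ all these functions and their derivatives are uniformly bounded, so derivatives commute with averages. Differentiating (9) and using (2) gives

$$Q''=2\Big\langle\frac{Q_v'^2}{Q_v}\Big\rangle-\Big\langle\sum_wE_{vw}\frac{Q_v+Q_w}{c_{vw}}\Big\rangle. \tag{11}$$

The bound $Q\ge1-du$ follows from $E_{vw}\le1$. Next, (10), (11) and the Cauchy–Schwarz inequality give $Q''\ge2Q'^2/Q+2Q'/(1-s)$. This says that $(1-s)^2(1/Q)'$ is nonincreasing. Its initial value is $d$, so $1/Q\le1+du/(1-u)$, which proves (8).

We now turn to (7). Variation among the sites increases the first term of (11) and slows the deposition, by the mechanism of Fisher's theorem of natural selection [16]. It can also increase the second term. We will derive an exact formula for the net effect and then establish its sign.

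Fix $d\ge2$ and $0<u\le1/2$. For $0\le s\le u$, define

$$\eta=\frac1{1+(d-2)s},\qquad H=d\eta,\qquad c=\exp\Big(-2\int_0^s\eta\Big),\qquad q=\eta c=q_d(s). \tag{12}$$

These satisfy $q'=-Hq$, $c'=-2q$ and $H'=2\eta H-H^2$. We measure the deviations of a site from this regular solution, which need not be small, by

$$\xi_v=\frac{Q_v}{q}-1,\qquad \zeta_v=\frac1c\int_0^sq\,\xi_v,\qquad b_v=\xi_v+2\zeta_v,\qquad n_v=H\xi_v-\xi_v'. \tag{13}$$

Dropping the site index where convenient, we have

$$\zeta'=\eta b,\qquad (cb)'=c\,\xi'. \tag{14}$$

For the bonds, put $\nu_{vw}=E_{vw}/q$ and $g_{vw}=c/c_{vw}-1$, and let $G_v=\sum_w\nu_{vw}g_{vw}$. Then (9) gives

$$\sum_w\nu_{vw}=H+n_v,\qquad c_{vw}=c\,(1-\zeta_v-\zeta_w), \tag{15}$$

and hence $(Q_v+Q_w)/c_{vw}=\eta[2+(b_v+b_w)(1+g_{vw})]$. With the help of (2), the three expressions in (11) become

$$
\begin{aligned}
Q''&=q\big[H^2-H'+H\langle n\rangle-\langle n\rangle'\big],\\
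\Big\langle\frac{Q_v'^2}{Q_v}\Big\rangle&=q\big[H^2-H^2\langle\xi\rangle+2H\langle n\rangle\big]+q^2\Big\langle\frac{\xi_v'^2}{Q_v}\Big\rangle,\\
\Big\langle\sum_wE_{vw}\frac{Q_v+Q_w}{c_{vw}}\Big\rangle&=2q\eta\big[H+\langle n\rangle+H\langle b\rangle+\langle b(n+G)\rangle\big].
\end{aligned}
$$

Thus (11) reads

$$\langle n\rangle'=(2\eta-3H)\langle n\rangle+2H^2\langle\xi\rangle+2\eta H\langle b\rangle-2\eta W, \tag{16}$$

where all the nonlinear terms are collected in

$$W=c\Big\langle\frac{\xi_v'^2}{Q_v}\Big\rangle-\langle b(n+G)\rangle. \tag{17}$$

To integrate (16), set $K=\langle n\rangle/\eta-d\,\langle\xi+b\rangle$. Equations (13), (14) and (16) give

$$K'=-2W,\qquad \big(\langle b\rangle/\eta\big)'=-K,\qquad \langle\zeta\rangle'=\eta\langle b\rangle.$$

All three quantities vanish initially; in particular, $K(0)=\langle d_v\rangle-d=0$. Using $\int_s^u\eta^2=\eta(s)\eta(u)(u-s)$ and $\xi=b-2\zeta$, we find $\langle\xi(u)\rangle=-\eta(u)\int_0^u\omega K\,ds$, where

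$$\omega(s)=1-2\eta(s)(u-s)=\eta(s)(1-2u+sd). \tag{18}$$

With $B(s)=\int_s^u\omega$, this yields the exact formula

$$Q(u)-q_d(u)=2\eta(u)\,q_d(u)\int_0^uB\,W\,ds. \tag{19}$$

Because $u\le1/2$, the ratio $\omega/s$ is positive and nonincreasing. It follows that $0<B\le(\omega/2s)(\tfrac14-s^2)$ for $0<s<u$, that is,

$$\frac\omega2\ge\frac{B\sigma}{s},\qquad \sigma=\frac{4s^2}{1-4s^2}. \tag{20}$$

To find the sign of (19), we first estimate $G$, the only quantity in (17) that involves neighboring sites. Write $\|X\|^2=\langle X_v^2\rangle$, and set

$$\Gamma=\frac{c}{(1-s)^2},\qquad \kappa=\max(\Gamma-1,\,1-c).$$

Here $\Gamma\ge1$, since $c\ge e^{-2s}\ge(1-s)^2$. By (10) and (15), $|g_{vw}|\le\kappa$ and $|g_{vw}|\le\Gamma(|\zeta_v|+|\zeta_w|)$. For $\tilde G_v=\sum_w\nu_{vw}|g_{vw}|$, the Cauchy–Schwarz inequality gives

$$\tilde G_v^2\le(H+n_v)\sum_w\nu_{vw}g_{vw}^2\le H\Gamma\sum_w\nu_{vw}|g_{vw}|\big(|\zeta_v|+|\zeta_w|\big)+\kappa|n_v|\tilde G_v.$$

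Averaging and using (2), we get $\|\tilde G\|^2\le2H\Gamma\langle|\zeta|\tilde G\rangle+\kappa\langle|n|\tilde G\rangle$. Therefore

$$\|G\|\le\|\tilde G\|\le2H\Gamma\|\zeta\|+\kappa\|n\|. \tag{21}$$

Since $Q_v\le1$ and $\kappa\|b\|\|n\|\le c\|n\|^2/4+\kappa^2\|b\|^2/c$, equations (17) and (21) imply

$$W\ge c\|\xi'\|^2-\frac c4\|n\|^2+\langle b\xi'\rangle-\frac{\kappa^2}{c}\|b\|^2-H\|b\|\big(\|\xi\|+2\Gamma\|\zeta\|\big). \tag{22}$$

Let $I=\int_0^uBc\|\xi'\|^2ds$. We have $(cH)'=-cH^2$ and $\xi'=b'-2\eta b$. Integration by parts, with $B(u)=0$ and $\xi(0)=b(0)=0$, then gives

$$\int_0^uBc\|n\|^2ds=I-\int_0^u\omega cH\|\xi\|^2ds\le I, \tag{23}$$

$$\int_0^uB\langle b\xi'\rangle\,ds=\int_0^u\Big(\frac\omega2-2\eta B\Big)\|b\|^2ds. \tag{24}$$

The remaining norms are controlled by the single function $J(s)=\int_0^sc\|\xi'\|$. Indeed, (14) gives

$$b(s)=\int_0^s\frac{c(x)}{c(s)}\,\xi'(x)\,dx,\qquad 2\zeta(s)=\int_0^s\Big[\frac{c(x)}{c(s)}-1\Big]\xi'(x)\,dx.$$

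As $c(s)\le c(x)\le1$, it follows that

$$\|b\|=\frac{rJ}{c},\qquad \|\xi\|+2\Gamma\|\zeta\|\le\big[1+(\Gamma-1)(1-c)\big]\frac Jc, \tag{25}$$

for some $r=r(s)\in[0,1]$. Put $a=1/c$ and $a_0=(1-s)^{-2}$, so that $1\le a\le e^{2s}\le a_0$. Combining (20) with (22)–(25), we obtain

$$\int_0^uBW\,ds\ge\frac34I-\int_0^u(rA+r^2C)\frac{BJ^2}{s}\,ds, \tag{26}$$

where

$$A=sH\big[a^2+(a_0-a)(a-1)\big],\qquad C=a^2(2s\eta-\sigma)+sa\,[\max(a_0-a,\,a-1)]^2. \tag{27}$$

We bound $I$ from below by completing a square, as in the classical proofs of Hardy-type inequalities [17]. The function $\psi=(1-2s)/[s(1-s)]$ satisfies $\psi'+\psi^2=-2/[s(1-s)]$. Expand $\int_0^uB(J'-\psi J)^2ds\ge0$ and integrate the cross term by parts. The boundary terms vanish because $J=O(s)$ and $B(u)=0$. Using $c\le1$ and (20), we get

$$I\ge\int_0^uBJ'^2ds\ge\int_0^u\frac{(1-2s)\omega+2B}{s(1-s)}J^2ds\ge\int_0^u\frac{2(1+6s)}{(1+2s)(1-s)}\,\frac{BJ^2}{s}\,ds.$$

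Now $(1+2s)(1-s)\le9/8$. Also, $A\ge0$ and $r\le(1+r^2)/2$ imply $rA+r^2C\le\max(A/2,\,A+C)$. Hence (26) becomes

$$\int_0^uBW\,ds\ge\int_0^u\Big[\frac43+8s-\max\Big(\frac A2,\,A+C\Big)\Big]\frac{BJ^2}{s}\,ds. \tag{28}$$

The square bracket in (28) no longer involves the pattern, and we now check that it is strictly positive for $0<s<1/2$. Let $L=a_0-1$. From (12),

$$sH\le1,\qquad s(H+2\eta)=\frac{4s+(d-2)s}{1+(d-2)s}\le\max(1,4s). \tag{29}$$

Thus $A/2\le e^{4s}/2+L^2/8$. This function is convex in $s$, equals $1/2$ at $s=0$, and is below $4.82<16/3$ at $s=1/2$. It therefore lies below $4/3+8s$.

For $A+C$, note that $a_0-a$ and $a-1$ are nonnegative and sum to $L$. Since $s\le1/2$ and $a\ge1$,

$$(a_0-a)(a-1)+sa\,[\max(a_0-a,\,a-1)]^2\le\frac{aL^2}{2}\le a\sigma.$$

The last step follows from $L=s(2-s)/(1-s)^2$ and the identity

$$8(1-s)^4-(2-s)^2(1-4s^2)=\Big(2-7s+\frac{10}3s^2\Big)^2+\frac29s^2(3-6s+4s^2)>0.$$

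Together with (29), this gives

$$A+C\le a^2\max(1,4s)-\sigma a(a-1). \tag{30}$$

For $s\le1/4$, the right side is at most $e^{4s}$, which is below $4/3+8s$ by convexity and $e<10/3$. For $s\ge1/4$, it equals $8s+F$, where

$$F=(4s-\sigma)\,a(a-1)+4s(a-2),$$

and we need $F<4/3$. The function $4s-\sigma$ is at most $4s-4s^2$, and it decreases for $s\ge0.3$. With $a\le e^{2s}$, we obtain the following upper bounds.

| Range of $s$ | $4s-\sigma$ | $a$ | $F$ |
|---|---|---|---|
| $[0.25,\ 0.3]$ | 0.84 | 1.83 | 1.28 |
| $[0.3,\ 0.345]$ | 0.64 | 2 | 1.28 |
| $[0.345,\ 0.375]$ | 0.48 | 2.12 | 1.32 |
| $[0.375,\ 0.425]$ | 0.22 | 2.34 | 1.27 |

For $s\ge0.425$ we have $4s-\sigma<-0.9$. Then $F\le0$ if $a\le2$, and $F\le-1.8+2(e-2)<0$ otherwise.

The bracket in (28) is therefore positive, and (19) proves (7). Equality forces $J\equiv0$, so that $\xi_v'(0)=d-d_v$ vanishes with probability one. Conversely, $d_v\equiv d$ gives $Q=q_d$ by (5).

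Let us next show that the bounds are attained for every $\rho$ allowed by (1). For $\rho=0$ the lattice is untreated, so suppose $\rho>0$. For integer $d$, give each open site exactly $d$ open neighbors, placed at random. Let each neighbor of a blocked site be open independently with probability $(1-\rho)(z-d)/(z\rho)$, which is at most 1 by (1). Start from a site that is open with probability $1-\rho$ and apply these rules outward, conditioning each step on the state of the preceding site. Both rules give the same probability to an open–blocked bond, so the distribution does not depend on the starting site. For $d\ge2$ this pattern attains (7). For $d\le1$, giving an open site one open neighbor with probability $d$, and none otherwise, attains $Q=1-du$. The small-void patterns of [3] are thus optimal for their value of $d$.

To attain (6), leave the whole lattice open with probability $\pi=(1-\rho)d/z$. Otherwise, choose one of the two alternating sublattices at random, and open its sites independently with probability $2(1-\rho-\pi)/(1-\pi)$. This too is at most 1 by (1). A fraction $d/z$ of the open sites then has $Q_v=q_z$, and the rest have $Q_v=1$. This pattern is phase-separated, but it is a limit of patterns with exponentially decaying correlations. To obtain these, divide the lattice into domains by declaring each bond a boundary independently with a small probability, and use an independent copy of the pattern in each domain. Both $d$ and $Q$ converge as that probability vanishes, by the iteration estimate following (3).

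When $M>0$, every pattern has $\theta(\infty)=1$, and the composition of the deposit is of more interest. The fraction of sites covered by dimers is

$$\theta_D(t)=\theta(t)-\rho-\beta\int_0^t[1-\theta(t')]\,dt', \tag{31}$$

which is an increasing functional of $\theta$. The patterns attaining (6) therefore minimize the final dimer content. For $D\le M$, those attaining (7) maximize it.

Some restriction on $u$ in (7) is necessary. Suppose that half of the open sites lie in two-site voids and half in three-coordinated voids. Then $d=2$, but

$$Q(3/4)=\tfrac12\big(\tfrac14+\tfrac{64}{343}\big)<0.219<e^{-3/2}=q_2(3/4).$$

We have not determined the exact maximum of the coverage for $d>1$ when $u>1/2$ or when $d$ is not an integer. For integer $d\ge2$, however, (8) is close to optimal at all $u$. Bernoulli's inequality gives $q_d\le1/(1+du)$, so that

$$q_d(u)-\frac{1-u}{1+(d-1)u}\le\frac{du^2}{(1+du)[1+(d-1)u]}\le\frac1{d+1}. \tag{32}$$

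Even at dimer jamming, no pattern with the same $\rho$ and $d$ exceeds the coverage of regular voids by more than $(1-\rho)/(d+1)$.

To conclude, we have bounded the dimer–monomer coverage for every homogeneous pre-treatment of the Bethe lattice in terms of $\rho$ and $d$ alone. Separation into untreated lattice and isolated open sites gives the least coverage at all rates and times. For $D\le M$ and integer $d\ge2$, regular voids give the greatest coverage at every time, and no other pattern does.
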